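\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,left=28mm,right=22mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Bb}{\mathbb{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\oGf}{\overline{\Gamma}_f}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\hnum}{h^{\mathrm{num}}_f}

\begin{document}
\title{The entropy of Rouquier complexes of Whittaker modules.}
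\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braids on $n$ strands act by Rouquier complexes on Whittaker modules for $\mathfrak{sl}_n$. We show that, when a braid is iterated, the growth rate of the graded Euler characteristics is at most a constant times its topological entropy. For every Whittaker character we determine the best constant up to an absolute factor. For category $\O$, that is, for the whole Hecke algebra, it has order $n^{3/2}$. In particular the categorical entropy of a Rouquier complex can exceed the topological entropy by a factor of this order.
\end{abstract}

\section{Introduction}
Let $\O_0$ be the principal block of the BGG category of $\mathfrak{sl}_n(\C)$ and let $\n$ be the nilradical of the Borel subalgebra. Let $f: U(\n) \to \C$ be a character and $\N^f_0$ the principal block of Whittaker modules. The simple roots on which $f$ is nonzero determine a Young subgroup $W_f \subseteq S_n$. We write $\mu = (\mu_1 \geq \mu_2 \geq \ldots)$ for the sizes of its blocks.

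Arias and Backelin \cite{AB} proved that the Whittaker functor $\oGf: \O_0 \to \N^f_0$ of \cite{Bac} is compatible with natural transformations of projective functors, and they proposed to use this in the study of Rouquier complexes. Here we ask how the Rouquier complex $\Psi_\beta$ of a braid $\beta \in B_n$ behaves under iteration.

Three growth rates are attached to $\beta$. The \emph{categorical entropy} $h_f(\beta)$, cf.\ \cite{DHKK}, is the exponential growth rate of the length of the cohomology of $\Psi_\beta^j$ on simple Whittaker modules. The \emph{numerical entropy} $\hnum(\beta) \leq h_f(\beta)$ is the growth rate of the corresponding graded Euler characteristics. It is the logarithm of the largest spectral radius of $\beta$ on a permutation module of the Hecke algebra, with the parameter on the unit circle. The \emph{topological entropy} $h(\beta)$ is the least entropy of a homeomorphism of the disc representing $\beta$.

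For $\mu = (n-1,1)$ the permutation module is the Burau representation, and Fried \cite{Fr} and Kolev \cite{Ko} proved that $\hnum \leq h$; the case of equality is studied in \cite{BB}. Ito \cite{I} and Kawashima \cite{Ka} proved analogous estimates for the Lawrence representations, which contain the representations attached to partitions with two parts as subquotients. For arbitrary partitions the usual homological models \cite{La}, \cite{SV} need a number of variables quadratic in $n$, while braids on three strands placed side by side only make the ratio $\hnum/h$ linear in $n$.

\medskip

We find the order of the largest ratio for every $f$. Put
\begin{equation}\label{defD}
t_j(\mu) = \mu_{j+1} + \mu_{j+2} + \ldots, \qquad D(\mu) = \sum_{j \geq 1} \max\{t_j(\mu) - (j-1)^2,\, 0\}.
\end{equation}
We show in Theorem \ref{main} that for $n \geq 3$
$$
\frac{1}{76}\, D(\mu) \ \leq \ \sup_{h(\beta) > 0} \frac{\hnum(\beta)}{h(\beta)} \ \leq \ 8\, D(\mu).
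$$
If $\mu$ has $r \geq 2$ equal parts then $D(\mu)$ has order $n \cdot \min\{r, \sqrt{n}\}$. Thus the ratio grows with the number of blocks until there are about $\sqrt n$ of them, and from there on it has order $n^{3/2}$.

As a consequence, if the parameter has absolute value one, the eigenvalues of a pseudo-Anosov braid in any representation of the Hecke algebra are bounded by its dilatation raised to the power $\frac43 n^{3/2}$. This exponent is optimal up to a constant factor, Corollary \ref{heckecor}.

\medskip

\noindent
Both bounds are proved with the Knizhnik-Zamolodchikov (KZ) equation. For the upper bound we show that the Long-Moody construction \cite{Lo}, which integrates out one strand, increases the ratio by at most one. We build each Specht module by such integrations, as in \cite{La} and \cite{SV}, but we add rows and columns alternately. This takes only $O(n^{3/2})$ integrations.

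For the lower bound we regard a solution of the KZ equation as a polynomial and evaluate it at the point of the configuration space where it lives. Pairings of this kind go back to Matsuo \cite{Ma} and to the Drinfeld-Sokolov reduction of KZ solutions \cite{FGPP}. We then collect the $n$ points into three clusters. The result is a nonzero multivalued function on $\C \setminus \{0,1\}$ whose orders of vanishing at $0$, $1$ and $\infty$ add up to at least a constant times $n^{3/2}$. The maximum principle forces its monodromy to be large. This last step is a variant of the bounds of \cite{KM} for weights of vector valued modular forms and of \cite{EKMZ} for Lyapunov exponents.

\subsubsection{} Our lower bound holds for both $h_f$ and $\hnum$. The upper bound is proved only for $\hnum$, and we do not know whether $h_f$ satisfies it. A categorical version of Lemma \ref{induced} would be a natural first step.

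\section{Preliminaries.}
Here we fix notation, translate the problem to the Hecke algebra and recall what we need about braids and the KZ equation. The spectral radius of an operator $T$ on $V$ is denoted $\sr(T \mid V)$. The letter $C$ stands for positive constants that may change from line to line.

\subsection{Partitions}\label{partitions}
For a partition $\lambda$ of $n$ put
$$
b(\lambda) = \sum_i (i-1)\lambda_i, \qquad \cont(\lambda) = \sum_i \binom{\lambda_i}{2} - b(\lambda).
$$
The Specht polynomial of a filling of $\lambda$ by $1, \ldots, n$ is the product of the Vandermonde determinants of its columns. These polynomials span the Specht module $S^\lambda \subset \C[y_1, \ldots, y_n]$. They are translation invariant and homogeneous of degree $b(\lambda)$, and $S^\lambda$ does not occur in the polynomials of smaller degree. The sum of all transpositions acts on $S^\lambda$ by $\cont(\lambda)$. The permutation module $M^\mu$ contains $S^\lambda$ if and only if $\lambda$ dominates $\mu$, that is, $t_j(\lambda) \leq t_j(\mu)$ for all $j$.

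\subsection{The Whittaker functor}
For $x \in S_n$ let $\Delta_x, L_x \in \O_0$ be the Verma module and the simple module of highest weight $x \cdot 0$. The objects of $\N^f_0$ are the finitely generated modules with generalized trivial central character on which $\operatorname{Ker} f$ acts locally nilpotently. We use the following two facts about $\oGf$.

First, $\oGf$ is exact. It kills $L_x$ unless $x$ is the longest element of $W_f x$, and it takes the remaining $L_x$ bijectively to the simple objects of $\N^f_0$, \cite{Bac}, \cite{MS}.

Second, for each projective functor $\mathcal P$ there is an isomorphism $\mathcal P \circ \oGf \cong \oGf \circ \mathcal P$, and these isomorphisms commute with all natural transformations between projective functors, \cite[Proposition 3]{AB}.

\subsection{Rouquier complexes and their entropy}
For a simple reflection $s$ let $\Theta_s$ be the wall-crossing functor. The adjunction maps give complexes $\Psi_s = (Id \to \Theta_s)$ and $\Psi_s^{-1} = (\Theta_s \to Id)$, with $\Theta_s$ in degree zero. Composing them along a word for $\beta \in B_n$ gives $\Psi_\beta$, which up to homotopy depends only on $\beta$, \cite{R}. Put
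$$
h_f(\beta) = \limsup_{j \to \infty} \frac1j \log \sum_{L} \operatorname{length} H^*(\Psi_\beta^j L),
$$
where $L$ runs over the simple objects of $\N^f_0$.

Let $\Hh$ be the Hecke algebra of $S_n$ over $\Z[v^{\pm 1}]$, with $(H_s - v^{-1})(H_s + v) = 0$, and let $H_\beta \in \Hh$ be the image of $\beta$. By \cite{BGS} and \cite{St}, the Grothendieck group of the graded version of $\O_0$ is $\Hh$, with $[\Delta_x] = H_x$. The complexes $\Psi_s^{\pm 1}$ have graded lifts that act by right multiplication with $H_s^{\pm 1}$.

The simple modules killed by $\oGf$ span an $\Hh$-submodule, since $\oGf$ commutes with $\Theta_s$. Let $K_f$ be the quotient, with the basis given by the other simple modules. For $H \in \Hh$ let $\|H\|_f$ be the sum of the absolute values of all coefficients of all matrix entries of $H$ on $K_f$. Put
$$
\hnum(\beta) = \lim_{j \to \infty} \frac1j \log \|H_\beta^j\|_f .
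$$

\begin{lemma}\label{Kgroup}
a) $K_f$ is induced from the character $H_s \mapsto v^{-1}$ of the Hecke algebra of $W_f$. Thus it is a deformation of $M^\mu$.

b) $h_f(\beta) \geq \hnum(\beta) = \max_{|v| = 1} \log \sr(H_\beta \mid K_f)$.
\end{lemma}
\begin{proof}
a) Let $s \in W_f$ be simple and $sx > x$. The inclusion $\Delta_{sx} \subset \Delta_x$ has degree one, and every composition factor $L_y$ of its cokernel has $sy > y$. Hence $H_sH_x = v^{-1}H_x$ in $K_f$. So the induced module surjects onto $K_f$, and both are free of rank $|S_n|/|W_f|$.

b) We have $H^*(\Psi_\beta^j \oGf L_x) \cong \oGf H^*(\Psi_\beta^j L_x)$. Its length is the number of composition factors of $H^*(\Psi_\beta^j L_x)$ that are not killed by $\oGf$. The coefficients of the matrix of $H_\beta^j$ count the same factors with signs. This gives the inequality.

The entries of this matrix have $O(j)$ terms. So $\|H_\beta^j\|_f$ and the maximum of its operator norm over $|v| = 1$ differ by a factor $O(j)$. The equality now follows from Gelfand's formula in the Banach algebra of continuous matrix valued functions on the circle.
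\end{proof}

\subsection{Braids}
See \cite{FLP}, \cite{FM}. Let $\Dd$ be a square with $N$ marked interior points $p_1, \ldots, p_N$. Then $B_N$ is its mapping class group relative to the boundary. Let $P_N$ be the pure braid group. Let $x_1, \ldots, x_N$ be the usual generators of the fundamental group of the punctured square, based at a corner, and let $\ell(\beta)$ be the largest word length of a $\beta(x_i)$. By Nielsen-Thurston theory
$$
h(\beta) = \lim_{j \to \infty} \frac1j \log \ell(\beta^j).
$$
This is the logarithm of the largest dilatation of a pseudo-Anosov component of $\beta$, or zero if there is none. Forgetting strands does not increase $h$. Adding a trivial strand, or replacing each strand by $k$ parallel strands, does not change it. For braids placed side by side, $h$ is the maximum of their entropies.

For a piecewise linear homeomorphism $\varphi$ of $\Dd$ let $|\varphi|$ be the least number of triangles into which $\Dd$ can be cut so that $\varphi$ is affine on each of them. Then $|\varphi^{-1}| = |\varphi|$. Since two triangles meet in a convex polygon with at most six sides, $|\varphi\varphi'| \leq 4|\varphi||\varphi'|$. For $\beta \in P_N$ let $|\beta|$ be the minimum of $|\varphi|$ over the representatives of $\beta$.

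\begin{lemma}\label{PL}
We have $C^{-1}\ell(\beta) \leq |\beta| \leq C\ell(\beta)$ for $\beta \in P_N$. Consequently $e^{h(\beta)} \leq C|\beta|$ and $\lim_j |\beta^j|^{1/j} = e^{h(\beta)}$.
\end{lemma}
\begin{proof}
A polygonal loop with $s$ segments has word length at most $Cs$, and $\varphi$ takes a fixed polygonal loop to one with at most $C|\varphi|$ segments. This gives the first inequality.

Fix a triangulation $T$ of $\Dd$ whose vertices are the corners and the marked points. Write $\beta(x_i) = w_ix_iw_i^{-1}$ as a reduced word. Then $\beta$ changes the standard arc from the base point to $p_i$ by the loop $w_i$. Every edge of $T$ is homotopic to a fixed concatenation of standard arcs, based loops and boundary paths. So its image under $\beta$ is homotopic to an arc with at most $C\ell(\beta)$ crossings with $T$.

Choose a representative $\varphi$ for which $\varphi(T)$ and $T$ are in minimal position. There are no bigons, so in each triangle of $T$ the pieces of $\varphi(T)$ can be isotoped to straight chords. The same holds for $\varphi^{-1}(T)$. After these isotopies $\varphi$ carries one subdivision of $\Dd$ into convex polygons to another, and each has at most $C\ell(\beta)$ edges. Make $\varphi$ linear on the edges and extend it over each polygon by coning. This gives the second inequality.

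The last assertions follow because $\ell$ is submultiplicative.
\end{proof}

We shall pass from spectral radii to norms as follows.

\begin{lemma}\label{burnside}
Let $V$ be a finite dimensional irreducible complex representation of a group $\Gamma$. There is a finite set $S \subset \Gamma$ such that $\|\gamma\|_V \leq C \max_{g \in S} \sr(g\gamma \mid V)$ for all $\gamma \in \Gamma$.
\end{lemma}
\begin{proof}
By Burnside's theorem some finite $S$ spans $\operatorname{End} V$. Then $T \mapsto \max_{g \in S}|\operatorname{tr}(gT)|$ is a norm on $\operatorname{End} V$.
\end{proof}

\subsection{The KZ equation}\label{KZ}
Let $\omega_{ij} = \omega_{ji} = d\log(z_i - z_j)$, for $1 \leq i < j \leq N$, and let $\Ac_N$ be the algebra of forms they generate. We have Arnold's relation and decomposition
\begin{equation}\label{arnold}
\omega_{ia}\omega_{ja} = \omega_{ij}(\omega_{ja} - \omega_{ia}), \qquad \Ac_N = \Ac_{N-1} \oplus \bigoplus_{j < N} \Ac_{N-1}\,\omega_{jN}.
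\end{equation}
Here $i,j,a$ are any distinct indices, and each summand is free over $\Ac_{N-1}$.

By a \emph{$\tf_N$-module} we mean a finite dimensional vector space $V$ with endomorphisms $t_{ij}$, all defined over $\Q$, such that $\Omega = \sum_{i<j}\omega_{ij}t_{ij}$ satisfies $\Omega \wedge \Omega = 0$. For real $c$ the equation
\begin{equation}\label{KZeq}
d\psi = c\,\Omega\,\psi
\end{equation}
is then integrable. Let $V_c$ be the monodromy representation of $P_N$ on its solutions.

An $S_N$-module $M$ is a $\tf_N$-module with $t_{ij}$ the transposition $s_{ij}$. In this case $M_c$ extends to $B_N$ and factors through $\Hh$ at $v = e^{-\pi \sqrt{-1}\, c}$. For irrational $c$ the specialized Hecke algebra is semisimple and $M_c$ is its module that corresponds to $M$ under Tits' deformation, \cite[Sections 5, 6]{GGOR}. This correspondence commutes with parabolic induction and restriction. By Lemma \ref{Kgroup}, the specialization of $K_f$ is $M^\mu_c$.

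Reversing a braid or taking its mirror image changes neither $h$ nor the spectral radii in these modules. So the conventions for left and right actions do not matter.

\section{The main results.}
In all of this section $c$ is a real transcendental number.

\subsection{The upper bound}
Let $d \geq 0$. We call a representation of $P_N$ \emph{$d$-tame} if every $\beta \in P_N$ has spectral radius at most $e^{d\,h(\beta)}$ on it. This depends only on the composition factors. A $\tf_N$-module $V$ is $d$-tame if $V_c$ is $d$-tame for all real transcendental $c$.

Let $F$ be the kernel of the map $P_N \to P_{N-1}$ that forgets $p_N$. It is free of rank $N-1$. If $V$ is a representation of $P_N$, then $P_N$ acts on the cocycles $Z^1(F,V)$ by $(\beta u)(x) = \beta\, u(\beta^{-1}x\beta)$.

\begin{proposition}\label{LM}
If the representation $V$ is $d$-tame then $Z^1(F,V)$ is $(d+1)$-tame.
\end{proposition}
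\begin{proof}
Since $F$ is free, $Z^1(F, -)$ is exact, and we may assume that $V$ is irreducible. By Lemmas \ref{PL} and \ref{burnside},
\begin{equation}\label{normbound}
\|\beta\|_V \leq C|\beta|^d, \qquad \beta \in P_N.
\end{equation}

Let $\alpha$ be a polygonal path in the interior of $\Dd$ that avoids $p_1, \ldots, p_{N-1}$. Let $\pi_\alpha$ be the end of an isotopy that fixes these points and the boundary and drags the initial point of $\alpha$ along $\alpha$. For a segment this can be done by moving the cone point of a thin triangle. So we can arrange that $|\pi_\alpha|$ is bounded in terms of the number of segments of $\alpha$. The elements of $F$ are the classes of the $\pi_\alpha$ for loops $\alpha$ at $p_N$.

Fix $x = [\pi_\alpha] \in F$. Let $\varphi$ represent $\beta$, with $|\varphi| = |\beta|$. The loop $\varphi^{-1}\alpha$ is polygonal with vertices $p_N = q_0, q_1, \ldots, q_s = p_N$, where $s \leq C|\beta|$. Join $p_N$ to $q_l$ by a path $\sigma_l$ with at most two segments, constant for $l = 0$ and $l = s$. Let $\alpha_l$ be the part of $\alpha$ from $\varphi(q_l)$ to the end. Put
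$$
\beta_l = [\pi_{\alpha_l} \circ \varphi \circ \pi_{\sigma_l}] \in P_N .
$$
Then $|\beta_l| \leq C|\beta|$, with $C$ independent of $\beta$ and $l$, and $\beta_s = \beta$, $\beta_0 = x\beta$.

The element $y_l = \beta_l^{-1}\beta_{l-1}$ drags $p_N$ along $\sigma_{l-1}$, then along $[q_{l-1}, q_l]$, then back along $\sigma_l$. This loop has at most five segments, so $y_l$ lies in a fixed finite subset of $F$. Since $\beta^{-1}x\beta = y_s \cdots y_1$, the cocycle identity gives
$$
(\beta u)(x) = \sum_{l=1}^s \beta\, y_s \cdots y_{l+1}\, u(y_l) = \sum_{l=1}^s \beta_l\, u(y_l).
$$
Let $x$ run over a basis of $F$. By \eqref{normbound} the norm of $\beta$ on $Z^1(F,V)$ is at most $C|\beta|^{d+1}$. Apply this to the powers of $\beta$ and use Lemma \ref{PL}.
\end{proof}

\subsubsection{} We need the infinitesimal form of this construction. For a $\tf_N$-module $V$ put
$$
\Lc V = \bigoplus_{j<N} \omega_{jN} \otimes V \subset \Ac_N \otimes V.
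$$
By \eqref{arnold} there are unique operators $t_{ij}$ on $\Lc V$, for $i<j<N$, such that $\Omega \wedge \xi = \sum_{i<j<N} \omega_{ij} \wedge t_{ij}\xi$ for $\xi \in \Lc V$. The injection $\Ac_{N-1} \otimes \Lc V \to \Ac_N \otimes V$ then commutes with $\Omega \wedge$, so $\Lc V$ is a $\tf_{N-1}$-module.

\begin{lemma}\label{infLM}
If the $\tf_N$-module $V$ is $d$-tame then $\Lc V$ is $(d+1)$-tame.
\end{lemma}
\begin{proof}
Write $\Omega = \Omega' + \Omega''$ with $\Omega'' = \sum_j \omega_{jN}t_{jN}$. The equation $\Omega \wedge \Omega = 0$ implies that $\Omega'$ makes $V$ a $\tf_{N-1}$-module and that $\Omega'': V \to \Lc V$ is a homomorphism of such modules.

When $z_N$ tends to infinity, the equation \eqref{KZeq} in the remaining variables converges locally uniformly to the one for $\Omega'$. So the monodromy of $\beta \in P_{N-1}$ for $\Omega'$ has the same characteristic polynomial as the monodromy for $\Omega$ of $\beta$ with a trivial strand added. Hence the image of $\Omega''$ is $d$-tame.

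The two term complex $-c\,\Omega'': V \to \Lc V$ consists of the global sections of the logarithmic de Rham complex of \eqref{KZeq} on the projective line with coordinate $z_N$. The two sheaves in that complex have no higher cohomology. Since $c$ is transcendental, no residue has a nonzero integer eigenvalue. By Deligne's comparison theorem \cite[II.3, II.6]{De}, the cokernel of $\Omega''$ is therefore $H^1$ of the punctured line with coefficients in the local system of solutions.

The forms $\xi \in \Lc V$ are closed, so $(d - c\,\Omega\wedge)\xi = -c\sum_{i<j<N} \omega_{ij} \wedge t_{ij}\xi$. This says that the Gauss-Manin connection on $H^1$ is the KZ connection of the cokernel. Its monodromy is thus $H^1(F, V_c)$, a quotient of $Z^1(F,V_c)$. Every element of $P_{N-1}$ has a lift to $P_N$ with the same entropy, so Proposition \ref{LM} shows that the cokernel is $(d+1)$-tame.
\end{proof}

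The next lemma is a version of the integral formulas of \cite{SV}.

\begin{lemma}\label{induced}
Let $0 \leq k < n$ and let $M$ be a $d$-tame $S_k$-module. Then $\Ind_{S_{n-k} \times S_k}^{S_n}(\C \boxtimes M)$ is $(d+k)$-tame.
\end{lemma}
\begin{proof}
Use indices $i, j \leq n$ and $n < a, b \leq n+k$, and let $S_k$ permute the latter. Make $V = M$ a $\tf_{n+k}$-module by
$$
t_{ij} = 1, \qquad t_{ia} = -1, \qquad t_{ab} = 1 + s_{ab}.
$$
Then $V_c$ is the pullback of $M_c$ under forgetting the first $n$ strands, twisted by a unitary character. So $V$ is $d$-tame and $\Lc^kV$ is $(d+k)$-tame. As a subspace of $\Ac_{n+k} \otimes V$, it is spanned by the $\omega_{j_1,n+1} \cdots \omega_{j_k,n+k} \otimes V$ with $j_l < n+l$.

For an injection $\iota: \{n+1, \ldots, n+k\} \to \{1, \ldots, n\}$ let $\omega_\iota$ be the product of the $\omega_{\iota(a),a}$, in increasing order of $a$. Consider the elements
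$$
\xi = \sum_\iota \omega_\iota \otimes m_\iota \in \Lc^kV, \qquad m_{\iota\sigma} = \sigma^{-1}m_\iota \ \hbox{ for } \sigma \in S_k.
$$
The $\omega_\iota$ are linearly independent. So these $\xi$ form a copy of the induced module, on which $s_{ij}$ acts by $\omega_\iota \mapsto \omega_{s_{ij}\iota}$. It suffices to prove that $\Omega \wedge \xi = \sum_{i<j} \omega_{ij} \wedge s_{ij}\xi$.

In the product $\Omega \wedge \omega_\iota$, assign the term with $\omega_{ij}$ to the pair $\{i,j\}$, the term with $\omega_{ia}$ to $\{i, \iota(a)\}$ and the term with $\omega_{ab}$ to $\{\iota(a), \iota(b)\}$. The term with $\omega_{\iota(a),a}$ is zero. Fix a pair $\{i,j\}$ and put $X = \omega_{ij}$.

If neither $i$ nor $j$ is in the image of $\iota$, the only term is $X\omega_\iota \otimes m_\iota$, as required. If $j = \iota(a)$ and $i$ is not in the image, then \eqref{arnold} gives $(X - \omega_{ia})\omega_\iota = X\omega_{s_{ij}\iota}$, as required.

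Finally let $i = \iota(a)$ and $j = \iota(b)$. We treat $\iota$ and $s_{ij}\iota$ together. Put
$$
A = \omega_{ia}, \quad A' = \omega_{ja}, \quad B = \omega_{jb}, \quad B' = \omega_{ib}, \quad Y = \omega_{ab},
$$
and $m = m_\iota$, $m' = m_{s_{ij}\iota} = s_{ab}m$. Omitting the factors that the two forms have in common, the terms are
\begin{equation}\label{terms}
(X - A' - B')AB \otimes m + (X - A - B)A'B' \otimes m' + Y(AB + A'B') \otimes (m + m').
\end{equation}
By \eqref{arnold} the first two forms are $X(A'B + AB' - AB)$ and $X(A'B + AB' - A'B')$. Moreover $A'A = X(A - A')$, $A'B = Y(B - A')$ and $AB' = Y(B' - A)$, so
$$
X(A - A')(B - B') = A'AB - A'AB' = Y(AB + A'B').
$$
Hence \eqref{terms} equals $X(A'B' \otimes m + AB \otimes m')$, as required.
\end{proof}

Define $d(\lambda)$ recursively by $d(\emptyset) = 0$ and $d(\lambda) = \min\{|\lambda^-| + d(\lambda^-)\}$, where $\lambda^-$ is obtained from $\lambda$ by deleting either the first row or the first column.

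\begin{proposition}\label{upper}
a) $S^\lambda$ is $d(\lambda)$-tame.

b) If $\lambda$ is a partition of $n$ then $d(\lambda) \leq \frac43 n^{3/2}$. If $\lambda$ dominates $\mu$ then $d(\lambda) \leq 8D(\mu)$.
\end{proposition}
\begin{proof}
a) Use induction on $|\lambda|$. If $\lambda^-$ is $\lambda$ without its first row, then $S^\lambda \subseteq \Ind(\C \boxtimes S^{\lambda^-})$ by Pieri's rule, and Lemma \ref{induced} applies. Transposing a partition changes the signs of all $t_{ij}$. This amounts to replacing $c$ by $-c$, so it preserves tameness, and we may delete the first column instead.

b) Let $r$ be the side of the largest square in $\lambda$. Delete a row and a column alternately, starting with a row. After $2r$ steps nothing is left. If something is left after step $2j-1$, then $\lambda$ contains a $(j+1) \times j$ rectangle and at least $j^2$ boxes have been deleted. Hence $d(\lambda) \leq 2\sum_{j \geq 1}\max\{n - j^2, 0\} \leq \frac43 n^{3/2}$.

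After step $2j-1$ or $2j$ at most $t_j(\lambda) \leq t_j(\mu)$ boxes are left, so $d(\lambda) \leq 2\sum_{j \leq r}t_j(\mu)$. For $j \leq \lceil r/2 \rceil$ we have $t_j(\mu) \geq t_j(\lambda) \geq r(r-j) \geq 2(j-1)^2$. Since $t_j(\mu)$ is nonincreasing in $j$,
$$
D(\mu) \geq \frac12\sum_{j \leq \lceil r/2 \rceil} t_j(\mu) \geq \frac14\sum_{j \leq r}t_j(\mu). \qedhere
$$
\end{proof}

\subsection{The lower bound}
Fix $m \geq 2$ and a transcendental $c$ with $2/5 < c < 1/2$. In this subsection
$$
k = \frac{m(m-1)}{2}, \quad n = 3k, \quad \kappa = (m-1, \ldots, 1, 0), \quad \lambda = \lambda(m) = (2m-2, \ldots, m, m-1).
$$
So $|\kappa| = k$ and $|\lambda| = n$. Put $\rho = (\frac{m-1}{2}, \ldots, \frac{1-m}{2}) \in \mathbb R^m$. Then $|\rho|^2 = m(m^2-1)/12$.

For a partition $\nu$ of $N$ with at most $m$ parts let $E(\nu) = c \cdot \cont(\nu) + b(\nu)$, and let $\bar\nu$ be the orthogonal projection of $\nu \in \mathbb R^m$ to the vectors with sum zero. Then
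\begin{equation}\label{Eformula}
E(\nu) = Q(N) + \frac c2|\bar\nu|^2 - (1-c)(\bar\nu, \rho), \qquad Q(N) = \frac{cN^2}{2m} + \frac{(1-c)(m-1) - c}{2}\,N.
\end{equation}
Completing the square we get
$$
E(\nu) \geq E_N := Q(N) - \frac{(1-c)^2}{2c}|\rho|^2.
$$
Put $a = E_{2k} - 2E(\kappa)$, $e = E(\lambda) - 3E(\kappa)$ and $\delta = 3a - e$. Since $\bar\kappa = \bar\lambda = \rho$ and $3Q(2k) = 3Q(k) + Q(3k)$, formula \eqref{Eformula} gives
\begin{equation}\label{delta}
\delta = \Bigl(7 - \frac{15c}{2} - \frac{3}{2c}\Bigr)|\rho|^2 > \frac{|\rho|^2}{4}.
\end{equation}

\subsubsection{} Let $\psi$ be a solution of \eqref{KZeq} with values in $S^\lambda \subset \C[y_1, \ldots, y_n]$. Let $p(z) \in (S^\lambda)^*$ be evaluation at $y = z$, and put
$$
\phi_\psi(z) = \langle p(z), \psi(z) \rangle.
$$
This multivalued function is translation invariant and homogeneous of degree $E(\lambda)$, by Section \ref{partitions}. For $I \subseteq \{1, \ldots, n\}$ let $s_I$ be the sum of the transpositions in the symmetric group $S_I$.

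\begin{lemma}\label{collide}
Fix distinct numbers $y_i$, $i \in I$, and distinct nonzero numbers $z_j$, $j \notin I$. Put $z_i = wy_i$ for $i \in I$. Then $\phi_\psi(z) = O(w^{E_{|I|}})$ as $w \to 0^+$.
\end{lemma}
\begin{proof}
We have $w\,\partial_w\psi = c(s_I + R(wy))\psi$, where
$$
R(x) = \sum_{i \in I,\, j \notin I} \frac{x_i}{x_i - z_j}\,s_{ij}.
$$
This function is holomorphic near $x = 0$, vanishes there and is $S_I$-equivariant. Let $R_l$ be its homogeneous part of degree $l$. The eigenvalues of $s_I$ are integers and $c$ is irrational. So by the theory of regular singular points $\psi = G(wy)\,w^{cs_I}\psi_0$, where $\psi_0$ is independent of $w$, and $G = \sum_l G_l$ is determined by $G_0 = 1$ and
\begin{equation}\label{frobenius}
(l - c \operatorname{ad} s_I)\,G_l = c\sum_{j=1}^l R_j\,G_{l-j}.
\end{equation}
By induction $G_l(x)$ is an $S_I$-equivariant homogeneous polynomial of degree $l$.

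It follows that $v \mapsto \langle p(x), G(x)v \rangle$ is an $S_I$-linear map from $S^\lambda$ to power series in the $x_i$, $i \in I$. On the isotypic component of type $\nu$ its values vanish to order at least $b(\nu)$, and $s_I$ acts there by $\cont(\nu)$. So this component of $\psi_0$ contributes $O(w^{E(\nu)})$ to $\phi_\psi$. All types $\nu$ that occur have at most $m$ parts, so $E(\nu) \geq E_{|I|}$.
\end{proof}

Divide $\{1, \ldots, n\}$ into consecutive intervals $I_1, I_2, I_3$ of length $k$. For distinct complex numbers $Z_1, Z_2, Z_3$ and small $\epsilon_1, \epsilon_2, \epsilon_3 > 0$ put
$$
z_j = Z_i + j\epsilon_i, \qquad j \in I_i.
$$
In these coordinates \eqref{KZeq} has logarithmic poles along $\epsilon_1\epsilon_2\epsilon_3 = 0$. The residues $cs_{I_i}$ commute and are semisimple, and no two eigenvalues of one of them differ by a nonzero integer. By the usual local normal form,
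\begin{equation}\label{normalform}
\psi = G(Z, \epsilon)\prod_i \epsilon_i^{cs_{I_i}}\,\psi_0(Z),
\end{equation}
with $G$ holomorphic and $G(Z,0) = 1$. Thus $\phi_\psi$ is a finite sum of convergent power series in $\epsilon$ multiplied by monomials with real exponents. Let $F_\psi(Z)$ be the coefficient of $(\epsilon_1\epsilon_2\epsilon_3)^{E(\kappa)}$ in $\phi_\psi$.

For $\gamma \in P_3$ let $\gamma^{(k)} \in P_n$ be obtained by replacing each strand by $k$ parallel strands. The continuation of $F_\psi$ along $\gamma$ is $F_{\psi'}$, where $\psi'$ is the continuation of $\psi$ along $\gamma^{(k)}$.

\begin{lemma}\label{blocks}
a) $F_\psi \neq 0$ for some $\psi$.

b) Every branch of $F_\psi(0,z,1)$ is $O(|z|^a)$ as $z \to 0$, is $O(|z-1|^a)$ as $z \to 1$ and is $O(|z|^{2a - \delta})$ as $z \to \infty$, in sectors of bounded angle.
\end{lemma}
\begin{proof}
a) The first $m-1$ columns of $\lambda$ have height $m$, and the others have heights $m-1, \ldots, 1$. For $j < m$ fill column $j$ with $m-j$ elements of $I_1$ and $j$ elements of $I_2$. Fill the other columns with $I_3$. Let $P$ be the Specht polynomial of this filling.

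Fix distinct rational $Z_i$ and expand $P$ at the point whose coordinates indexed by $I_i$ equal $Z_i$. The lowest term is a nonzero multiple of $P_1P_2P_3$, where $P_i$ is a Specht polynomial of shape $\kappa$ in the variables indexed by $I_i$. The point is fixed by $S_{I_1} \times S_{I_2} \times S_{I_3}$. So the component $P'$ of $P$ of type $S^\kappa \boxtimes S^\kappa \boxtimes S^\kappa$ has the same lowest term.

Take the solution \eqref{normalform} with $\psi_0(Z) = P'$. Then $F_\psi(Z)$ is the coefficient of $(\epsilon_1\epsilon_2\epsilon_3)^{b(\kappa)}$ in $\langle p, GP' \rangle$. Scaling all $\epsilon_i$ together, we see that the Taylor coefficients of $G$ satisfy a recursion of the form \eqref{frobenius}, with $\sum_i s_{I_i}$ in place of $s_I$. Hence $F_\psi(Z)$ is the value at $c$ of a rational function with rational coefficients that is regular at $0$. At $c = 0$ we have $G = 1$, and the value is a nonzero multiple of $(P_1P_2P_3)(1, 2, \ldots, n) \neq 0$. Since $c$ is transcendental, $F_\psi(Z) \neq 0$.

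b) The function $F_\psi$ is translation invariant and homogeneous of degree $e$. Let $\{i,j,l\} = \{1,2,3\}$ and put
$$
Z_i = 0, \quad Z_j = w, \quad Z_l = 1, \qquad \epsilon_i = w\eta_i, \quad \epsilon_j = w\eta_j, \quad \epsilon_l = \eta_l.
$$
In the coordinates $(w, \eta)$ the equation has logarithmic poles along $w\eta_1\eta_2\eta_3 = 0$, with residues $cs_{I_i \cup I_j}$ and $cs_{I_1}, cs_{I_2}, cs_{I_3}$. As in \eqref{normalform}, $\phi_\psi$ has a convergent expansion in monomials in $w$ and $\eta$ with real exponents.

Apply Lemma \ref{collide} to $I = I_i \cup I_j$, for each fixed small $\eta$. It shows that all exponents of $w$ in this expansion are at least $E_{2k}$. Now substitute $\eta_i = \epsilon_i/w$ and $\eta_j = \epsilon_j/w$, and take the coefficient that defines $F_\psi$. We get $F_\psi = O(|w|^{E_{2k} - 2E(\kappa)}) = O(|w|^a)$.

This gives the estimates at $0$ and $1$. At infinity, homogeneity gives $|F_\psi(0,z,1)| = |z|^e|F_\psi(0,1,1/z)| = O(|z|^{e-a})$, and $e - a = 2a - \delta$.
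\end{proof}

\begin{proposition}\label{lower}
There is $\gamma \in P_3$ with $h(\gamma) > 0$ such that
$$
\log\sr(\gamma^{(k)} \mid S^{\lambda(m)}_c) > \frac{m(m^2-1)}{24}\,h(\gamma^{(k)}).
$$
\end{proposition}
\begin{proof}
Let $\pi: \Bb \to \C \setminus \{0,1\}$ be the universal covering by the unit disc, and let $\operatorname{dist}$ be the hyperbolic distance on $\Bb$. The map $z \mapsto (0,z,1)$ identifies the deck group $\Gamma$ with a subgroup of $P_3$. The action of $\Gamma$ on $\Bb$ is the standard action of braids on three strands through $PSL_2(\Z)$. So $h(\gamma^{(k)}) = h(\gamma)$ is half the translation length of $\gamma$.

The functions $F_\psi(0,z,1)$ lift to a nonzero finite dimensional $\Gamma$-module $\Fc$ of holomorphic functions on $\Bb$. It is a quotient of $S^\lambda_c$, on which $\gamma$ acts by $\gamma^{(k)}$. Choose an irreducible submodule $V \subseteq \Fc$. Put $A = |\rho|^2/2 = m(m^2-1)/24$. By \eqref{delta}, $A < 2\delta$.

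Suppose that $\log\sr(\gamma \mid V) \leq A\,h(\gamma)$ for all $\gamma \in \Gamma$. Then Lemma \ref{burnside} gives
\begin{equation}\label{growth}
\|\gamma\|_V \leq C e^{A \operatorname{dist}(0, \gamma 0)/2}.
\end{equation}
Let $\varrho(z)|dz|$ be the hyperbolic metric of $\C \setminus \{0,1\}$. For $F \in V$ put
$$
u_F = |F| \cdot |\pi(\pi - 1)|^{\delta - a} \cdot (\varrho \circ \pi)^\delta .
$$
Then $u_F \circ \gamma = u_{F \circ \gamma}$.

Fix an ideal quadrilateral $\Pi$ that is a fundamental domain for $\Gamma$. Near $z = 0$ and near $z = \infty$ the density $\varrho(z)$ is comparable to $1/(|z| \cdot |\log|z||)$. In the corresponding cusps of $\Pi$ the argument of $\pi(\zeta)$ is bounded and $|\log|\pi(\zeta)||$ is comparable to $e^{\operatorname{dist}(0,\zeta)}$. The same holds at $z = 1$, with $z-1$ in place of $z$. By Lemma \ref{blocks} b), the powers of $|z|$ and $|z-1|$ cancel, and we get
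$$
u_F(\zeta_0) \leq C\|F\|\,e^{-\delta\operatorname{dist}(0,\zeta_0)}, \qquad \zeta_0 \in \Pi.
$$
Write any $\zeta \in \Bb$ as $\gamma\zeta_0$ with $\zeta_0 \in \Pi$. Then $\operatorname{dist}(0,\gamma 0) \leq \operatorname{dist}(0,\zeta) + \operatorname{dist}(0,\zeta_0)$. Since $A/2 < \delta$, we get from \eqref{growth}
$$
u_F(\zeta) \leq C\|F\|\,e^{A\operatorname{dist}(0,\zeta)/2} \leq C\|F\|\,(1 - |\zeta|^2)^{-A/2}.
$$

On the other hand $\varrho(\pi(\zeta))\,|\pi'(\zeta)| = 2/(1 - |\zeta|^2)$. Hence $(1 - |\zeta|^2)^\delta u_F(\zeta)$ is a constant times the absolute value of the holomorphic function
$$
F \cdot (\pi(\pi - 1))^{\delta - a} \cdot (\pi')^{-\delta}.
$$
By the last estimate this function tends to zero as $|\zeta| \to 1$. The maximum principle gives $F = 0$, which contradicts $V \neq 0$.

So some $\gamma$ satisfies the required strict inequality. Its spectral radius exceeds one, and Proposition \ref{upper} implies $h(\gamma) > 0$.
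\end{proof}

\subsection{Whittaker modules}
We return to arbitrary $n$ and $f$. Think of $\mu$ as a collection of $n$ boxes, with $\mu_i$ boxes of colour $i$. An \emph{$m$-packet} is a set of $3m(m-1)/2$ boxes that can be divided into $m$ groups, whose sizes are the parts of $\lambda(m)$, so that no colour occurs in two groups. The permutation module given by the colours in an $m$-packet contains $M^{\lambda(m)}$, and hence $S^{\lambda(m)}$.

\begin{lemma}\label{packing}
Assume that $n \geq 3$ and $\mu \neq (n)$. There are disjoint $m_i$-packets, $1 \leq i \leq s$, such that $\sum_i m_i(m_i^2-1)/24 \geq D(\mu)/76$.
\end{lemma}
\begin{proof}
The nonzero terms in \eqref{defD} are those with $j \leq J$, for some $J \geq 1$. We first find an $m$-packet with $J \leq 2m+2$.

If $J \leq 4$, take three boxes that are not all of one colour. They form a $2$-packet.

If $J \geq 5$, put $m = \lfloor (J-1)/2 \rfloor$. It is enough to find $m$ disjoint sets of colours with at least $2m$ boxes each. If $\mu_m \geq 2m$, the first $m$ colours will do. Otherwise each later colour has fewer than $2m$ boxes, and together they have $t_m(\mu) \geq t_J(\mu) > (J-1)^2 \geq 4m^2$ boxes. Collecting colours one at a time we form $m$ sets, each with at least $2m$ and fewer than $4m$ boxes.

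Remove the packet. Since $t_j$ is the least number of boxes outside a choice of $j$ colours, each $t_j$ drops by at most $3m(m-1)/2$. So $D$ drops by at most $3m(m^2-1)$. Repeat this until there are at most two boxes or only one colour left. Then $D \leq 1$. If $\Sigma$ denotes the sum in the statement, we get $D(\mu) \leq 72\,\Sigma + 1$. At least one packet was removed, so $\Sigma \geq 1/4$ and $D(\mu) \leq 76\,\Sigma$.
\end{proof}

\begin{theorem}\label{main}
Let $n \geq 3$ and let $f$ be a character of type $\mu$.

a) For every $\beta \in B_n$ we have $\hnum(\beta) \leq 8D(\mu)\,h(\beta)$.

b) There is $\beta \in B_n$ with $h(\beta) > 0$ and $h_f(\beta) \geq \hnum(\beta) \geq \frac{1}{76}D(\mu)\,h(\beta)$.
\end{theorem}
\begin{proof}
a) Both sides are multiplied by $j$ when $\beta$ is replaced by $\beta^j$, so we may assume that $\beta$ is pure. For transcendental $c$ the specialization of $K_f$ at $v = e^{-\pi\sqrt{-1}\,c}$ is a sum of modules $S^\lambda_c$ with $\lambda$ dominating $\mu$. By Proposition \ref{upper} it is $8D(\mu)$-tame. These $v$ are dense in the circle and the spectral radius is continuous in $v$. Now apply Lemma \ref{Kgroup} b).

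b) If $\mu = (n)$ then $D(\mu) = 0$, and any pseudo-Anosov braid will do. Otherwise take the packets of Lemma \ref{packing}, and put $n_i = 3m_i(m_i-1)/2$ and $A_i = m_i(m_i^2-1)/24$. The restriction of $M^\mu$ to $S_{n_1} \times \cdots \times S_{n_s}$ contains the outer tensor product of the permutation modules of the packets. Hence it contains $S^{\lambda(m_1)} \boxtimes \cdots \boxtimes S^{\lambda(m_s)}$.

Fix one transcendental $c \in (2/5, 1/2)$, and let $\beta_i \in P_{n_i}$ be the braid given by Proposition \ref{lower} for $m_i$. Let $\beta$ consist of $\beta_1^{j_1}, \ldots, \beta_s^{j_s}$ and trivial strands, placed side by side. Then $h(\beta) = \max_i j_ih(\beta_i)$, while
$$
\hnum(\beta) \geq \log\sr(\beta \mid M^\mu_c) \geq \sum_i j_i \log\sr(\beta_i \mid S^{\lambda(m_i)}_c).
$$
Choose the $j_i$ so that all ratios $j_ih(\beta_i)/h(\beta)$ are close to $1$. Since the inequality of Proposition \ref{lower} is strict, the right hand side is then at least $h(\beta)\sum_i A_i \geq h(\beta)D(\mu)/76$.
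\end{proof}

When $f$ is trivial we have $K_f = \Hh$, and $h_f$ is the categorical entropy on $\O_0$. In this case the propositions give better constants.

\begin{cor}\label{heckecor}
a) Let $|v| = 1$ and $\beta \in B_n$. In every finite dimensional representation of the Hecke algebra at $v$, the eigenvalues of $H_\beta$ have absolute value at most $\exp(\frac43 n^{3/2}h(\beta))$.

b) For all large $n$ there are $|v| = 1$ and $\beta \in B_n$, with $h(\beta) > 0$, such that $H_\beta$ has an eigenvalue of absolute value at least $\exp(\frac{1}{45}n^{3/2}h(\beta))$. The categorical entropy of $\Psi_\beta$ on $\O_0$ is then at least $\frac{1}{45}n^{3/2}h(\beta)$.
\end{cor}
\begin{proof}
a) It is enough to treat the regular representation. Argue as for Theorem \ref{main} a), using $d(\lambda) \leq \frac43 n^{3/2}$.

b) Take the largest $m$ with $3m(m-1)/2 \leq n$ and add trivial strands to the braid of Proposition \ref{lower}. Then $m(m^2-1)/24$ is asymptotic to $\frac{1}{24}(2n/3)^{3/2}$, and $\frac{1}{24}(2/3)^{3/2} > \frac{1}{45}$. The last assertion follows from Lemma \ref{Kgroup} b).
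\end{proof}

\subsection{Calculation of $D(\mu)$.}
For $\mu = (n-k,k)$ we have $D(\mu) = k$. Here Proposition \ref{upper} gives $\hnum \leq k\,h$, the bound known from the Lawrence representations. For $\mu = (n-k, 1^k)$ we have $t_j(\mu) = k - j + 1$ for $j \leq k$, so $D(\mu)$ is asymptotic to $\frac23 k^{3/2}$ as $k \to \infty$.

If $\mu$ has $r \geq 2$ equal parts then $t_j(\mu) = n(1 - j/r)$ for $j \leq r$. The terms of \eqref{defD} with $j \leq r/2$ and $j - 1 \leq \sqrt n/2$ are at least $n/4$. All terms are at most $n$, and they vanish for $j \geq r$ and for $j \geq \sqrt n + 1$. Therefore
$$
\tfrac{1}{12}\,n\min\{r, \sqrt n\} \leq D(\mu) \leq 2n\min\{r, \sqrt n\}.
$$

\end{document}
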